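# Stable ferroelectric phase of a Bose-Einstein condensate of rigid rotor molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a BEC of rigid rotor molecules with dipolar and contact interactions, keeping every rotational level. Smith *et al.* found numerically that the polarization of a purely dipolar quasi-2D gas tilts away from the applied field above a critical density, and that the tilted gas is unstable. We solve this model analytically for any scattering length $a\ge0$. The tilted phase is stable at all wavelengths if and only if $a/a_{\rm dd}\ge\kappa$, where $a_{\rm dd}$ is the dipolar length and $\kappa$ is a single-molecule Stark function that depends on the density but not on the applied field. We prove the sharp bounds $5/11<\kappa<1$. For $a\ge a_{\rm dd}$, the uniform state is the global mean-field ground state at every density and field. The tilted phase carries isotropic sound and a mode with square-root dispersion. The ferroelectric order persists without the Gaussian ansatz. In a large trapped cloud in a weak field, it forms a flux-closure texture with no net dipole moment.

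## I. Introduction

Bose-Einstein condensates of polar molecules are now produced in the laboratory [1], and their deformation by dipolar forces has been observed [2]. In these experiments, external fields fix the rotational state of the molecules. In a dense enough gas the molecules would also polarize one another, which raises the question of whether a condensate can be a stable ferroelectric.

Earlier work has mostly found instabilities. A layer of fixed dipoles develops a roton [3], and polarizable molecules add dielectric and polarization-wave instabilities [4,5]. Zillich and Whaley [6] studied rotors in a homogeneous 3D gas and showed that short-range repulsion can remove the instabilities induced by a field. Ferroelectric order has been obtained for rotors pinned to a lattice [7], and in trapped gases under the assumption of a spatially uniform internal state [8,9]. In particular, Lin *et al.* [8] found in a two-state model that the scattering length controls the order of the transition. The work closest to ours is that of Smith, Rittenhouse, Wilson, and Peden [10], who treated a quasi-2D rotor condensate numerically, with a truncated basis and no contact interaction. They found a tilt transition that coincides with a long-wavelength instability, and they suggested that a trapped gas might form textures instead.

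Here we add the contact interaction and remove the truncation. We obtain the ground state and necessary and sufficient stability conditions, with the model of Ref. [10] as the case $a=0$. The tilt instability turns out to be a negative compressibility, which repulsion can cure. The main technical step is a pair of inequalities for the Stark effect of a single rotor. The upper one makes the energy convex in the density, so we can compare the uniform state with all competing condensate wave functions. We work in zero-temperature mean-field and Bogoliubov theory throughout, and we neglect losses.

Section II sets up the theory. We find the ground state in Sec. III and its excitations in Sec. IV. In Sec. V we drop the Gaussian ansatz and add radial trapping. The longer proofs are in the appendices.

## II. Theory

### A. Single-molecule theory

We measure energies in units of the rotational constant $B$ and fields in units of $B/d$, where $d$ is the body-frame dipole moment. A molecule with axis $\mathbf u$ in a local field $\mathbf f$ has the Hamiltonian

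$$H_{\mathbf f}=J^2-\mathbf f\cdot\mathbf u . \tag{1}$$

Its ground state $\psi_{\mathbf f}$ is positive and has energy $-\epsilon(f)$. The orientation $p(f)=\epsilon'(f)$ increases from 0 to 1, and the rotational energy is $W=\langle J^2\rangle=fp-\epsilon$. Regarded as a function of $p$, it satisfies $dW/dp=f$. By the variational principle, any state with $|\langle\mathbf u\rangle|=p$ has $\langle J^2\rangle\ge W(p)$.

Let $R=H_{\mathbf f}+\epsilon\ge0$ and $\delta\mathbf u=\mathbf u-\langle\mathbf u\rangle$. The susceptibilities along and across $\mathbf f$ are

$$\chi_{i}(t,\Omega)=2\Big\langle \delta u_i\,\psi\Big|\frac{R+t}{(R+t)^2-\Omega^2}\Big|\delta u_i\,\psi\Big\rangle ,\qquad i=\parallel,\perp . \tag{2}$$

At $\Omega=0$ they decrease with $t\ge0$, starting from $\chi_\parallel=p'$ and $\chi_\perp=p/f$.

The many-body problem is controlled by two functions,

$$\gamma(f)=\frac fp,\qquad \kappa(f)=\frac{p^3}{p-fp'}, \tag{3}$$

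which are related by $d\gamma/d\epsilon=1/\kappa$. In Appendix A we prove that

$$\boxed{\ \max\Big(\frac5{11},\,p^2\Big)<\kappa(f)<1\quad\text{for all }f>0.\ } \tag{4}$$

Both constants are sharp, since $\kappa\to5/11$ as $f\to0$ and $p\to1$ as $f\to\infty$.

It follows that $\gamma$ increases strictly from $\gamma(0)=3$ to infinity. We can therefore define the spontaneous field $f_s(n)$ by

$$\gamma(f_s)=n\quad(n>3),\qquad f_s=0\quad(n\le3). \tag{5}$$

### B. Many-body energy

The molecules are harmonically confined along $z$ with frequency $\omega$. As in Ref. [10], we first take the axial wave function to be a Gaussian of width $l=\sqrt{\hbar/m\omega}$, and we apply a field $\beta=dE/B\ge0$ along $z$. We add a state-independent contact interaction $4\pi\hbar^2a\,\delta(\mathbf r)/m$. In Gaussian units, the couplings for $N$ molecules in an area $A$ are

$$g=\frac{\sqrt{8\pi}\,Nd^2}{3AlB},\qquad c=\frac a{a_{\rm dd}},\qquad a_{\rm dd}=\frac{md^2}{3\hbar^2}. \tag{6}$$

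In the notation of Ref. [10], $g=g_{\rm d}\hbar\omega/B$.

The condensate wave function $\Psi(\boldsymbol\rho,\mathbf u)$ has density $n=\|\Psi\|^2$ and polarization $\mathbf P=\langle\Psi|\mathbf u|\Psi\rangle$, where norms and brackets refer to $\mathbf u$. We normalize $\Psi$ so that the mean of $n$ is $g$. With periodic boundary conditions, and with the dipolar kernel of Ref. [10] written in Cartesian components, the energy is

$$\begin{aligned}\mathcal E={}&\int d^2\rho\Big[\frac{\hbar^2}{2mB}\|\nabla\Psi\|^2+\|J\Psi\|^2-\beta P_z+\frac c2n^2-\frac12P^2\Big]\\&+\frac{3A}2\sum_{\mathbf k}\Big[(1-G_k)|P_{z,\mathbf k}|^2+G_k|\hat{\mathbf k}\cdot\mathbf P_{\mathbf k}|^2\Big].\end{aligned} \tag{7}$$

Here $\mathbf P_{\mathbf k}$ are Fourier coefficients, and $G_k=\sqrt\pi\,xe^{x^2}\mathrm{erfc}(x)$ with $x=kl/\sqrt2$. We will use $0\le G_k<1$, and $G_k\simeq\sqrt{\pi/2}\,kl$ at small $k$.

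The rotational and local interaction terms in Eq. (7) are bounded below by

$$h(n,\mathbf P)=\frac c2n^2+nW(P/n)-\frac12P^2, \tag{8}$$

with equality when the internal state is a ground state of Eq. (1).

### C. Bogoliubov theory

Consider a uniform stationary state $\sqrt g\,\psi_{\mathbf f}$ with orientation $\mathbf p=\langle\mathbf u\rangle$. We perturb $\psi_{\mathbf f}$ by $\varphi_1+i\varphi_2$, with $\varphi_{1,2}$ real. At wave vector $\mathbf k$, the linearized equations are $\dot\varphi_1=L_-\varphi_2$ and $\dot\varphi_2=-L_+\varphi_1$, where

$$L_-=R+t_k,\qquad t_k=\frac{\hbar^2k^2}{2mB},\qquad \langle\varphi_1|(L_+-L_-)|\varphi_1\rangle=\frac g2M_{\mathbf k}.$$

The interaction $M_{\mathbf k}$ depends on only four amplitudes, $\nu=2\langle\psi|\varphi_1\rangle$ and $\mathbf q=2\langle\psi|\delta\mathbf u|\varphi_1\rangle$:

$$M_{\mathbf k}=c\nu^2-|\delta\mathbf p|^2+3(1-G_k)\,\delta p_z^2+3G_k(\hat{\mathbf k}\cdot\delta\mathbf p)^2,\qquad \delta\mathbf p=\nu\mathbf p+\mathbf q. \tag{9}$$

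We solve $\Omega^2\varphi_1=L_-L_+\varphi_1$ for $\varphi_1$ in terms of these amplitudes and project back onto them. The collective modes then occur where the quadratic form

$$Q_{\mathbf k,\Omega}=\frac{t_k^2-\Omega^2}{2t_k}\nu^2+\frac{q_\parallel^2}{\chi_\parallel(t_k,\Omega)}+\frac{|\mathbf q_\perp|^2}{\chi_\perp(t_k,\Omega)}+gM_{\mathbf k} \tag{10}$$

is degenerate.

For $k\ne0$ we have $L_->0$, so the values of $\Omega^2$ are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$. All frequencies are therefore real exactly when $L_+\ge0$. The minimum of $2\langle\varphi_1|L_+|\varphi_1\rangle$ at fixed $\nu$ and $\mathbf q$ is $Q_{\mathbf k,0}$. Hence *the gas is stable at $\mathbf k$ if and only if $Q_{\mathbf k,0}\ge0$.*

## III. Mean-Field Ground State

In a uniform state, each molecule feels the field $\mathbf f=\mathbf e+g\mathbf p$, where $\mathbf e=(\beta-3gp_z)\hat{\mathbf z}$ is the macroscopic field inside the layer. Writing $f_s=f_s(g)$, we have the following self-consistent solutions.

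*Tilted phase*, $\beta<3f_s$:

$$f=f_s,\qquad p_z=\frac\beta{3g},\qquad p_\perp=\frac1g\sqrt{f_s^2-\beta^2/9}. \tag{11}$$

Here $\mathbf e=0$, so the layer screens the applied field completely.

*Aligned phase*, $\beta\ge3f_s$: the vector $\mathbf p$ points along $z$, and $f$ is the unique root of

$$f+2g\,p(f)=\beta . \tag{12}$$

The left side increases with $f$ and equals $3f_s$ at $f=f_s$. Thus $f\ge f_s$ and $\gamma(f)\ge g$ in this phase.

The two phases join continuously along the line

$$g=\gamma(\beta/3)=3+\frac{11}{270}\beta^2+O(\beta^4). \tag{13}$$

This extends the zero-field threshold of Ref. [10] to all fields. Equation (11) also explains why $|\mathbf p|$ and $\partial p_z/\partial\beta$ were found there to be independent of $\beta$.

To see whether these states are true minima, let $\Psi_0$ be one of them, with $\mathbf P_0=g\mathbf p$ and chemical potential $\mu=cg-\epsilon(f)$. Define

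$$\Delta(n,\mathbf P)=h(n,\mathbf P)-h(g,\mathbf P_0)-\mathbf e\cdot(\mathbf P-\mathbf P_0)-\mu(n-g). \tag{14}$$

In Appendix B we show that $\Delta\ge0$ at $n=g$ for any $c$, and that $\Delta\ge0$ *everywhere* if $c\ge1$. In either case, $\Delta=0$ requires $n=g$ and $P=P_0$, and also $\mathbf P=\mathbf P_0$ if $\mathbf e\ne0$.

We now drop the nonnegative $\mathbf k\ne0$ terms of the sum in Eq. (7) and complete the square in the $\mathbf k=0$ term. For any $\Psi$ with mean density $g$, this gives

$$\mathcal E[\Psi]-\mathcal E[\Psi_0]\ge\int d^2\rho\Big[\frac{\hbar^2}{2mB}\|\nabla\Psi\|^2+\Delta(n,\mathbf P)\Big]+\frac{3A}2\big(\bar P_z-P_{0z}\big)^2, \tag{15}$$

where the bar denotes the spatial mean. Thus $\Psi_0$ is always the best uniform state. Moreover, *for $a\ge a_{\rm dd}$ it is the global ground state at every density and field*, and it is unique up to a phase and a rotation about $z$. Domains, textures, density waves, and phase separation are all excluded.

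The condition $c\ge1$ cannot be weakened. If $c<1$, choose $f$ with $p(f)^2>c$ and place all molecules in a strip of fixed width, polarized along its length. The sum in Eq. (7) then vanishes. The kinetic and rotational energies per particle are fixed, while the interaction energy per particle is $-\frac12(p^2-c)\int n^2/\int n$. This tends to $-\infty$ as the layer grows at fixed $g$, so the uniform state is at best metastable.

## IV. Low-Energy Excitations

### A. Stability of the tilted phase

In the tilted phase $g=f/p$. The coefficient $1/\chi_\perp-g$ of $|\mathbf q_\perp|^2$ is therefore nonnegative, and $gp'=1-p^2/\kappa<1$. Discarding nonnegative terms in Eq. (10) and minimizing over $q_\parallel$, we find

$$Q_{\mathbf k,0}\ \ge\ gc\,\nu^2+\frac{q_\parallel^2}{p'}-g(p\nu+q_\parallel)^2\ \ge\ g(c-\kappa)\,\nu^2 . \tag{16}$$

This bound is reached as $k\to0$. Because $p_\perp\ne0$, we can choose $\mathbf q_\perp$ so that $\delta p_z=0$, and all the discarded terms then vanish in the limit. Therefore

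$$\boxed{\ \text{the tilted phase is stable at all }\mathbf k\iff \frac a{a_{\rm dd}}\ge\kappa\big(f_s(g)\big).\ } \tag{17}$$

Neither $\beta$ nor the kinetic scale $\hbar\omega/B$ enters this condition. Combining it with Eq. (4) and Sec. III gives three regimes.

| $a/a_{\rm dd}$ | Tilted phase |
|---|---|
| $c\le5/11$ | Unstable at every density and field. |
| $5/11<c<1$ | Linearly stable exactly where $\kappa(f_s)\le c$. This includes $g$ just above 3 and excludes large $g$. |
| $c\ge1$ | Stable, and the global ground state, wherever it exists. |

The instability found in Ref. [10] is the case $c=0$. A compressed region polarizes more strongly and attracts more molecules, and $g\kappa$ measures this attraction.

### B. Stability of the aligned phase

Here the in-plane components $\mathbf q_\perp$ decouple, and they are stable because $1/\chi_\perp(t_k,0)>\gamma\ge g$.

Let $\Lambda_k=g(2-3G_k)>-g$. Since $gp'\le\gamma p'\le1$, we have $1+\Lambda_k\chi_\parallel>0$. A polarization wave at fixed density [5] therefore never softens in this phase. Minimizing over $q_\parallel$ leaves the necessary and sufficient condition

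$$\frac{t_k}2+gc+\frac{\Lambda_k\,p^2}{1+\Lambda_k\,\chi_\parallel(t_k,0)}\ge0\quad\text{for all }k. \tag{18}$$

At $c=0$, Eqs. (13) and (18) give the two stability boundaries computed numerically in Ref. [10]. The left side of Eq. (18) exceeds $g[c-\kappa(f)]$, so there is no roton instability when $c\ge\kappa(f)$.

### C. Long-wavelength modes of the tilted phase

Rotating $\mathbf f$ shows that $fR^{-1}u_\perp\psi$ equals $J_\perp\psi$ up to a phase, where $J_\perp$ generates the rotation and $\|J_\perp\psi\|^2=W/2$. Expanding Eq. (2) to first order in $t$ and $\Omega^2$ then gives

$$\frac1{\chi_\perp}-g\simeq\frac{Wt-I\Omega^2}{p^2},\qquad I=2\langle J_\perp\psi|R^{-1}|J_\perp\psi\rangle . \tag{19}$$

Let $\mathbf p$ lie in the $xz$ plane, and let $\mathbf k$ make an angle $\phi$ with $\hat{\mathbf x}$. The amplitude $q_y$ has the diagonal coefficient $(Wt_k-I\Omega^2)/p^2+3gG_k\sin^2\phi$ in Eq. (10). It couples to the other amplitudes only through terms proportional to $G_k\sin\phi\cos\phi$. The block of $q_\parallel$ and the remaining transverse amplitude is positive definite at $k=\Omega=0$.

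For $\Omega^2=O(k)$ and $\sin\phi\ne0$, the coefficient of $\nu^2$ is of order $1/k$. Eliminating the other amplitudes thus changes the coefficient of $q_y^2$ only at order $k^2$, and we obtain the Goldstone mode of the tilt direction,

$$\Omega^2=\frac{3gp^2}{I}\sqrt{\frac\pi2}\;kl\,\sin^2\phi+O(k^2). \tag{20}$$

Along the tilt, $q_y$ decouples and $\Omega^2\simeq Wt_k/I$. A similar square-root law is known for 2D dipolar ferromagnets [11].

For $\Omega^2=O(k^2)$, eliminating $q_y$ changes the other coefficients by at most $O(k)$. The minimization leading to Eq. (16) then gives $\Omega^2\simeq2t_kg(c-\kappa)$. This is sound, with speed $v_s$ given by

$$mv_s^2=Bg\,(c-\kappa). \tag{21}$$

Although the phase is anisotropic, $v_s$ is independent of direction and of the applied field.

## V. Beyond the Gaussian Ansatz

The Gaussian ansatz fails when interactions exceed $\hbar\omega$, so we now turn to the full 3D energy. We measure lengths in units of $\sqrt{2B/m\omega^2}$ and number densities in units of $3B/4\pi d^2$. Then

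$$\mathcal E_\eta=\int d^3r\Big[\eta^2\|\nabla\Psi\|^2+Vn+\|J\Psi\|^2-\beta P_z+\frac c2n^2-\frac12P^2+\frac32|\Pi\mathbf P|^2\Big]. \tag{22}$$

Here $\eta=\hbar\omega/2B$, the trap is $V=z^2+\lambda^2\rho^2$, and $\Pi$ is the orthogonal projection onto gradient fields. We take $c>1$. For $c<1$, thin polarized needles collapse, just as for fixed dipoles [12].

### A. Layer of arbitrary profile

Let $\lambda=\beta=0$, with periodic boundary conditions in the plane and a fixed chemical potential $\mu$. We show that *for every $\eta$ there is a ground state that is uniform in the plane, with its polarization along one in-plane axis.*

Dropping the in-plane gradients and the last term of Eq. (22) bounds the grand potential below by a sum of independent one-dimensional problems in $z$. Each has a minimizer, by the compactness argument of Appendix C.

Let $\Psi_j(z)$ be the part of this minimizer with angular momentum $j$. Replace the minimizer by $\sum_j\|\Psi_j\|\,|j,0\rangle$, quantized along $\hat{\mathbf x}$. This preserves $n$ and $\|J\Psi\|$ and does not raise the gradient energy. It also does not lower $P$, because the dipole matrix elements $[(j^2-m^2)/(4j^2-1)]^{1/2}$ are largest at $m=0$. The new state is thus also a minimizer. Its uniform extension has $\Pi\mathbf P=0$ and attains the lower bound.

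This state is polarized whenever $\int n_0^2\,dz>3\int n_0\,dz$, where $n_0$ is the ground-state profile of the nonpolar gas at the same $\mu$. Indeed, a small $j=1$ admixture of amplitude $\delta$ changes the energy of that gas by $\delta^2\int(2n_0-\frac23n_0^2)\,dz+O(\delta^4)$. The condition holds at large $\mu$, where $n_0$ approaches $(\mu-z^2)_+/c$.

### B. Fully trapped gas

Now let $\lambda>0$ and fix $\int n$. We consider $\eta\to0$, the Thomas-Fermi limit, which corresponds to the physical situation $B\gg\hbar\omega$. Define

$$\bar h(n,\mathbf P)=h\big(n,\max\{P,f_s(n)\}\big),\qquad \bar{\mathcal E}=\int d^3r\Big[Vn+\bar h-\beta P_z+\frac32|\Pi\mathbf P|^2\Big], \tag{23}$$

where we use that $h$ depends on $\mathbf P$ only through its length. Relaxing the energy in this way is familiar from the theory of large ferromagnets [13]. Here the density varies too, and it is the bound $\kappa<1$ that makes $\bar{\mathcal E}$ jointly convex in $n$ and $\mathbf P$. In Appendix C we prove the following statements.

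(i) For every $\beta$, $\bar{\mathcal E}$ has an axisymmetric minimizer $(n_*,\mathbf P_*)$ with no azimuthal component. As $\eta\to0$, the ground-state energy tends to $\min\bar{\mathcal E}$. This value is attained at $\eta=0$ by the texture

$$\mathbf P=\mathbf P_*+\sqrt{\big[f_s(n_*)^2-P_*^2\big]_+}\ \hat{\boldsymbol\varphi}. \tag{24}$$

(ii) Ground states of Eq. (22) exist for every $\eta>0$. As $\eta\to0$, they satisfy $n\to n_*$, $\Pi\mathbf P\to\Pi\mathbf P_*$, and $[f_s(n_*)-P]_+\to0$ in $L^2$.

(iii) If also $\beta\to0$, then $n_*$ is given explicitly by

$$c\,n_*-\epsilon\big(f_s(n_*)\big)=(\mu-V)_+ , \tag{25}$$

and every sequence of ground states obeys

$$P\to f_s(n_*)\ \ \text{and}\ \ \Pi\mathbf P\to0\ \ \text{in }L^2,\qquad \int\mathbf P\,d^3r\to0 . \tag{26}$$

Once the central density exceeds 3, the cloud therefore has a ferroelectric core filling the ellipsoid $V<\mu-3c$. The core is polarized throughout, yet in the limit it carries no bound charge and no net dipole moment. Its polarization must be a flux-closure texture, of the kind known in magnetic spinor condensates [14]. This establishes, for $a>a_{\rm dd}$, the textures anticipated in Ref. [10].

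## VI. Conclusion

The tilted phase of a quasi-2D rotor condensate is stable exactly when $a\ge\kappa a_{\rm dd}$. It can be stable only if $a>5a_{\rm dd}/11$. When $a\ge a_{\rm dd}$, which is the condition that prevents collapse, it is the global ground state and is reached through a continuous transition. For $a>a_{\rm dd}$, spontaneous polarization also occurs in the full 3D theory, both in layers and in trapped clouds.

Two questions remain open. We have not shown that $\kappa$ is monotonic, so the stable range of densities for $5/11<c<1$ is not proved to be a single interval. Also, Eq. (26) allows many flux-closure patterns. The vortex of Eq. (24) is one of them, but we have not determined which one the kinetic energy selects.

**Experimental considerations.** Contact repulsion does not lower the threshold density $9B/4\pi d^2$, which Ref. [10] estimates to be of order $10^{21}\,\mathrm{cm}^{-3}$ for RbCs. Bare bialkali molecules would not be dilute at this density, so our results are statements about the mean-field model. A realization would need a much smaller effective splitting, for instance through microwave dressing [8]. The constants in Eq. (4) would then have to be recomputed for the dressed levels.

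## Appendix A: Stark-effect inequalities

Take $\mathbf f$ along the polar axis, let $x=\cos\theta$, and normalize $\psi(x)>0$ on $[-1,1]$. This function is smooth up to $x=\pm1$ and analytic in $f$. It solves

$$\big[(1-x^2)\psi_x\big]_x+(fx-\epsilon)\psi=0. \tag{A1}$$

### 1. Upper bound

*Shape of the ground state.* Let $U=\partial_x\ln\psi$, $v=\partial_f\ln\psi$, and $w=v_x=\partial_fU$. Differentiating Eq. (A1) in $f$ gives $[(1-x^2)\psi^2w]_x=-(x-p)\psi^2$, so

$$(1-x^2)\psi^2w=\int_x^1(x'-p)\,\psi^2dx'. \tag{A2}$$

The right side is positive for $|x|<1$, and $w(\pm1)=(1\mp p)/2$. Hence $w>0$ on $[-1,1]$. It follows that $v$ increases with $x$ and that $U>0$ for $f>0$.

Next we show, by a standard continuity argument, that $Z=U_x$ is negative. Equation (A1) is equivalent to $(1-x^2)(U_x+U^2)-2xU+fx-\epsilon=0$. Two derivatives in $x$ give

$$(1-x^2)\big(Z_{xx}+2UZ_x+2Z^2\big)-6xZ_x-(6+8xU)Z=2U^2. \tag{A3}$$

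Perturbation theory gives $Z=-f^2/12+O(f^3)$, which is negative at small $f$. Suppose that $\max_xZ$ first reaches zero at some $f>0$. At an interior maximum, the left side of Eq. (A3) is $(1-x^2)Z_{xx}\le0$. At a maximum at $x=\pm1$, it is $\mp6Z_x\le0$. Both contradict $U>0$, so $U$ decreases strictly with $x$ for every $f>0$.

*Moments.* Let $K=\langle1-x^2\rangle$, $\sigma=\langle x^2\rangle-p^2$, and $\chi=p/f$, so that $K+\sigma=1-p^2$. Integration by parts and Eq. (A2) give

$$p=\langle(1-x^2)U\rangle,\qquad W=\langle(1-x^2)U^2\rangle,\qquad \sigma=\langle(1-x^2)w\rangle . \tag{A4}$$

Multiplying Eq. (A1) by $(1-x^2)\psi_x$ and integrating yields the virial identity $f(1-3\langle x^2\rangle)+2\epsilon p=0$, that is, $3K=2(1-\epsilon\chi)$. Using $\epsilon\chi=p^2-W\chi$, we can write this in two ways:

$$\gamma-\epsilon=\frac{3K}{2\chi},\qquad K=2\sigma+2W\chi . \tag{A5}$$

In particular, $2\sigma\le K$.

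We also have $\chi=2\langle u_\perp\psi|R^{-1}|u_\perp\psi\rangle$, together with $\|u_\perp\psi\|^2=K/2$ and $\langle u_\perp\psi|R|u_\perp\psi\rangle=\langle1-u_\perp^2\rangle=1-K/2$. Applying the Cauchy-Schwarz inequality to these relations and to Eq. (A4) gives

$$\chi\ge\frac{K^2}{2-K},\qquad W\ge\frac{p^2}K. \tag{A6}$$

Therefore

$$2\chi(1+W)\ge\frac{2K(K+p^2)}{2-K}=K\,\frac{2-2\sigma}{2-K}\ge K .$$

Comparing with the second of Eqs. (A5), we conclude that $\sigma\le\chi$.

*Monotonicity.* By Eq. (A4), $\chi/K$ is the average of $U/f$ in the probability density $(1-x^2)\psi^2/K$. Differentiating both $U/f$ and this density, we obtain

$$\frac d{df}\frac\chi K=\frac{\sigma-\chi}{fK}+\frac2f\,\mathrm{Cov}(U,v), \tag{A7}$$

where the covariance is taken in the same density. The first term is nonpositive. The second is strictly negative, because $U$ decreases with $x$ while $v$ increases. The first of Eqs. (A5) now gives $d(\gamma-\epsilon)/df>0$, so $d\gamma/d\epsilon>1$ and $0<\kappa<1$. The bound $\kappa>p^2$ follows from Eq. (3) and $p'>0$.

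### 2. Lower bound

Regard $s=f^2$ as a function of $\epsilon$. Then $\gamma=\dot s/2$ and $1/\kappa=\ddot s/2$, where dots denote $\epsilon$ derivatives.

In the $m=0$ basis, $x$ has only the matrix elements $\langle j-1|x|j\rangle=j/\sqrt{4j^2-1}$. These are positive, so all coefficients of $\psi$ are positive by the Perron-Frobenius theorem.

Let $\xi$ be a normalized state containing only odd $j$, and let $E_\xi=\langle\xi|J^2|\xi\rangle\ge2$. We minimize the nonnegative form of $J^2+\epsilon-fx$ over the even component, with the odd component fixed to $\xi$. This gives

$$s\le s_\xi\equiv\frac{\epsilon+E_\xi}{\sum_{j\ \rm even}\alpha_j\tau_j},\qquad \alpha_j=|\langle j|x|\xi\rangle|^2,\qquad \tau_j=\frac1{\epsilon+j(j+1)} . \tag{A8}$$

The choice $\xi=|1\rangle$ yields

$$s\le s_1=3\epsilon(\epsilon+2)\,\pi_*=\frac{5\epsilon(\epsilon+2)(\epsilon+6)}{3\epsilon+10},\qquad \pi_*=\frac1{1+4\zeta/5},\qquad \zeta=\frac\epsilon{\epsilon+6}. \tag{A9}$$

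Now fix $\epsilon$ and take $\xi$ proportional to the odd part of $\psi$. The curve $s_\xi$ then touches $s$ from above at this point, so $\ddot s\le\ddot s_\xi$. With the probabilities $\pi_j\propto\alpha_j\tau_j$, direct differentiation gives

$$\frac{\ddot s_\xi}2=s\Big[\frac{\langle\tau\rangle_\pi}{\epsilon+E_\xi}-\mathrm{Var}_\pi\tau\Big]. \tag{A10}$$

We have $\epsilon\tau_0=1$, and $\epsilon\tau_j\le\zeta$ for $j\ge2$. Thus $\epsilon\langle\tau\rangle_\pi\le\pi_0+(1-\pi_0)\zeta$ and $\epsilon^2\,\mathrm{Var}_\pi\tau\ge\pi_0(1-\pi_0)(1-\zeta)^2$. It follows that

$$\frac1\kappa\le\frac{s\,b(\pi_0)}{\epsilon(\epsilon+2)},\qquad b(y)=y+(1-y)\zeta-\frac{\epsilon+2}\epsilon\,y(1-y)(1-\zeta)^2 . \tag{A11}$$

Positivity of the coefficients of $\xi$ implies $\alpha_2/\alpha_0\ge4/5$, and hence $\pi_0\le\pi_*$. Since $b$ is convex and $b(0)>0$, Eqs. (A9) and (A11) give

$$1/\kappa\le3\pi_*\max\{b(0),\,b(\pi_*)\}.$$

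The first alternative is $3\pi_*\zeta<5/3$. The second equals $\ddot s_1/2$, because the estimates of the terms in Eq. (A10) are equalities for $\xi=|1\rangle$. Evaluating $\ddot s_1$ from Eq. (A9), we find

$$\frac1\kappa\le\frac53+\frac8{15}\Big(1+\frac{3\epsilon}{10}\Big)^{-3}<\frac{11}5 . \tag{A12}$$

Finally, $s_1$ is exact for the levels $j\le2$, and $j=3$ first affects $\epsilon$ at order $f^6$. Therefore $s=6\epsilon+\frac{11}5\epsilon^2+O(\epsilon^3)$. This gives $\kappa(0)=5/11$ and the expansion in Eq. (13).

## Appendix B: Convexity of the local energy

Fix a density $g>0$, a field strength $f\ge f_s(g)$, and a unit vector $\hat{\mathbf m}$. Set $\mathbf P_0=gp(f)\hat{\mathbf m}$, $\mathbf e=[f-gp(f)]\hat{\mathbf m}$, and $\mu=cg-\epsilon(f)$. This covers both phases of Sec. III. Define

$$\Phi_e(n)=\min_{\mathbf P}\big[h(n,\mathbf P)-\mathbf e\cdot\mathbf P\big].$$

If $\mathbf e\ne0$, the minimizing $\mathbf P$ points along $\mathbf e$. Write its length as $np(\tilde f)$. The derivative of the minimized expression with respect to $p$ is

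$$np\,\big[\gamma(\tilde f)-e/p(\tilde f)-n\big].$$

The bracket increases strictly with $\tilde f$ and tends to $+\infty$. The minimizing $\tilde f$ is therefore unique. It is the zero of the bracket, except that $\tilde f=0$ when $e=0$ and $n\le3$. At $n=g$ we have $\tilde f=f$, which proves the claim about $\Delta$ at fixed density.

Differentiating at the minimum gives

$$\Phi_e'(n)=cn+W-np^2-ep=cn-\epsilon(\tilde f). \tag{B1}$$

Where $\tilde f>0$, we have $n=\gamma-e/p$, and so

$$\frac{dn}{d\epsilon}=\frac1\kappa+\frac{ep'}{p^3}>1 .$$

Hence $\Phi_e$ is strictly convex for $c\ge1$. Its tangent at $n=g$ has slope $\mu$, which proves $\Delta\ge0$ together with the stated cases of equality.

It also follows that $\bar h$ is convex for $c\ge1$. Where $P<f_s(n)$, the vector $\mathbf P$ is a convex combination of two vectors of length $f_s(n)$, at which $h=\Phi_0(n)=\bar h(n,\mathbf P)$. Every affine function lying below $h$ therefore lies below $\bar h$. The inequalities $\Delta\ge0$ supply such a function touching $\bar h$ at each point with $P<n$, where we use $\mathbf e=0$ if $P\le f_s(n)$.

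We set $\bar h(0,0)=0$, and $\bar h=\infty$ at all other points with $P\ge n$. Since $\bar h\ge\frac12(c-1)n^2\ge0$, and $W\ge p^2/(1-p^2)$ by Eq. (A6), $\bar h$ is lower semicontinuous. Finally, $\bar h-\frac12(c-1)n^2$ is convex, because it is $\bar h$ at $c=1$.

## Appendix C: Ground states in a trap

*Existence.* Since $P\le n$ and $c>1$, a minimizing sequence for Eq. (22) has bounded kinetic, rotational, and trap energies. By Rellich's theorem, a subsequence converges in $L^2(\mathbb R^3\times S^2)$. Then $n$ and $\mathbf P$ converge in $L^1$. They are bounded in $L^3$ by the Sobolev inequality for $\sqrt n$, so they also converge in $L^2$. The interaction and field terms converge, and the other terms are lower semicontinuous. The limit is therefore a ground state.

*The relaxed problem.* A minimizing sequence for $\bar{\mathcal E}$ is bounded in $L^2$, and the trap prevents mass from escaping. By convexity and lower semicontinuity, a weak limit is a minimizer. Averaging it over rotations about $z$ and reflections in planes containing $z$ gives an axisymmetric minimizer $(n_*,\mathbf P_*)$ with no azimuthal component. We write $E_*=\bar{\mathcal E}[n_*,\mathbf P_*]$.

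*Upper bound.* An axisymmetric azimuthal field is orthogonal to every gradient. Adding the second term of Eq. (24) thus leaves $\Pi\mathbf P$ and $P_z$ unchanged, and it raises $P$ to $\max\{P_*,f_s(n_*)\}$. The wave function $\Psi_*=\sqrt{n_*}\,\psi_{\mathbf f(\mathbf r)}$ with this polarization has $\mathcal E_0[\Psi_*]=E_*$.

Cutting off $\Psi_*$, mollifying it in $\mathbf r$, and renormalizing gives states of finite kinetic energy. They converge to $\Psi_*$ in the norms defined by $\int[(1+V)\|\Psi\|^2+\|J\Psi\|^2]$ and $\int\|\Psi\|^4$, in which $\mathcal E_0$ is continuous. Hence $\limsup_{\eta\to0}\min\mathcal E_\eta\le E_*$.

*Lower bound.* The functional $\bar{\mathcal E}$ is the sum of a convex functional and the quadratic form $\frac12(c-1)\|n\|_2^2+\frac32\|\Pi\mathbf P\|_2^2$. Minimality of $(n_*,\mathbf P_*)$ along line segments therefore gives, for every $\Psi$ with the prescribed particle number,

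$$\mathcal E_\eta[\Psi]-E_*\ge\frac{c-1}2\|n-n_*\|_2^2+\frac32\|\Pi(\mathbf P-\mathbf P_*)\|_2^2+\int\big[h(n,\mathbf P)-\bar h(n,\mathbf P)\big]d^3r . \tag{C1}$$

Together with the upper bound, this proves (i). It also shows that each nonnegative term on the right tends to zero for ground states.

Along subsequences, $n\to n_*$ and $h-\bar h\to0$ almost everywhere. The function $h-\bar h$ is continuous and is strictly positive for $P<f_s(n)$. Thus $[f_s(n_*)-P]_+\to0$ almost everywhere, and in $L^2$ by dominated convergence. This proves (ii).

*Weak fields.* The field term is at most $\beta\int n$ in magnitude. As $\eta,\beta\to0$, the zero-field energies of the ground states therefore tend to the zero-field value of $E_*$, and Eq. (C1) applies with $\beta=0$.

In that problem $\bar h\ge\Phi_0(n)$, with equality at $\mathbf P=0$. We may thus take $\mathbf P_*=0$, and $n_*$ minimizes $\int[Vn+\Phi_0(n)]$. Equation (B1) then gives Eq. (25). Moreover, $\int[h-\Phi_0(n)]\to0$, and this integrand vanishes only at $P=f_s(n)$. Since $P\le n$ and $n\to n_*$ in $L^2$, it follows that $P\to f_s(n_*)$ in $L^2$.

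For the total dipole moment, choose a compactly supported function $\Theta$ that equals a Cartesian coordinate $r_i$ for $r<L$, with $|\nabla\Theta|$ bounded independently of $L$. Then $\int\nabla\Theta\cdot\mathbf P=\int\nabla\Theta\cdot\Pi\mathbf P\to0$. This integral differs from $\int P_i$ by at most a constant times $\int_{r>L}n$, which is $O(L^{-2})$ because the trap energy is bounded. Letting $L\to\infty$ completes the proof of (iii).
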